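\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\mb}{\overline{\mathcal{M}}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}
\title{Strict positivity in equivariant quantum Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which monomials occur in a nonzero structure constant of the
equivariant quantum cohomology of $G/P$, by a recursion on Levi subgroups.
In types $A$, $B$ and $C$ they are exactly the monomials of a product of
roots.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/P$ be a homogeneous space and let $T$ be a maximal torus of $G$.
Graham (\cite{Gr}) proved that the Schubert structure constants of
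$H^\star_T(X)$ are polynomials with nonnegative coefficients in the negative
simple roots $x_1,\dots,x_r$. Mihalcea (\cite{Mi}) proved the same for the
equivariant quantum Littlewood-Richardson (EQLR) coefficients, which are
defined by
\[ \sigma(u)\circ\sigma(v)=\sum_{w,d} q^d\,c_{u,v}^{w,d}\,\sigma(w). \]
His theorem has been extended to any number of marked points (\cite{AC}), to
two sets of equivariant parameters (\cite{Sa}, appendix by Xiao and Yue) and
to quantum $K$-theory (\cite{QK}).

These results do not say which coefficients of $c_{u,v}^{w,d}$ are
\emph{strictly} positive. For Grassmannians and $d=0$, Robichaux, Yadav and
Yong (\cite{RYY}) raised the question whether every lattice point of the
Newton polytope occurs. Phan (\cite{Ph}) described the Newton polytope when
$X$ is a projective space and $d=0$. The vanishing of the whole polynomial,
for $d=0$, is studied in \cite{CFXY}. Here we describe the monomials for every
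$G/P$ and every degree $d$.

Identify the nodes of the Dynkin diagram with $\Delta=\{1,\dots,r\}$. For
$J\subset\Delta$ let $L_J\supset T$ be the corresponding Levi subgroup, and
for $a\in\z^r$ put $a(J)=\sum_{i\in J}a_i$. The $L_J$-orbit of a $T$-fixed
point of $X$ is a flag variety of $L_J$. It has its own EQLR coefficients,
indexed by three of its $T$-fixed points and a degree. We call them the
\emph{$J$-coefficients}. They are polynomials in the $x_i$ with $i\in J$.

Write $X_u$ and $X^w$ for the Schubert and the opposite Schubert varieties.
Write $\Gamma_d(Y)$ for the set of points joined to $Y$ by a rational curve of
degree $d$. If $Y$ is a Schubert variety then so is $\Gamma_d(Y)$, and it is
given by an explicit formula (\cite{BM}). We say that $(u',v',w',d')$
\emph{lies below} $(u,v,w,d)$ if there are effective degrees $d_1,d_2,d_3$
such that
\begin{equation}\label{below}
u'P\in\Gamma_{d_1}(X_u),\quad v'P\in\Gamma_{d_2}(X_v),\quad
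w'P\in\Gamma_{d_3}(X^w),\quad d'+d_1+d_2+d_3\le d .
\end{equation}

\medskip
\noindent{\bf Theorem.} {\it Let $c=c_{u,v}^{w,d}=\sum_a c_ax^a$ be a nonzero
EQLR coefficient, of polynomial degree $e$. For $J\subset\Delta$ let $\rho(J)$
be the least polynomial degree of a nonzero $J$-coefficient whose index lies
below $(u,v,w,d)$. Such a $J$-coefficient always exists, and the following
hold.
\begin{enumerate}
\item $c_a>0$ if and only if $a(\Delta)=e$ and $a(J)\ge\rho(J)$ for every
connected proper subdiagram $J$.
\item Let $c'$ be any $J$-coefficient attaining the minimum $\rho(J)$. Then
\[ \sum_{a(J)=\rho(J)}c_ax^a=c'\cdot h, \]
where $h$ is a nonzero polynomial in the $x_i$, $i\notin J$, with nonnegative
rational coefficients.
\item For every $b\in\z_{\ge0}^r$ with $b(\Delta)=e+2$, the symmetric matrix
$(c_{b-\varepsilon_i-\varepsilon_j})_{i,j}$ has at most one positive
eigenvalue. In particular
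$c_a^2\ge c_{a+\varepsilon_i-\varepsilon_j}\,c_{a-\varepsilon_i+\varepsilon_j}$.
\end{enumerate}}

\noindent Here $\varepsilon_1,\dots,\varepsilon_r$ are the unit vectors, and
$c_a=0$ if $a$ has a negative entry. A Dynkin diagram has $O(r^2)$ connected
subdiagrams, so $O(r^2)$ integers describe a set of monomials which can be
exponentially large. For a diagram without a branch point the answer is
particularly simple.

\medskip
\noindent{\bf Corollary.} {\it If $G$ has type $A$, $B$, $C$, $F_4$ or $G_2$,
then every nonzero EQLR coefficient of $G/P$ has exactly the same monomials as
a unique product of roots
$\prod_{i\le j}(x_i+x_{i+1}+\dots+x_j)^{m_{ij}}$.}
\medskip

To prove the Theorem we write $c$ as a multiple of the equivariant class of an
\emph{irreducible} variety $\Omega$. This variety consists of the translates
of the Schubert conditions for which a curve exists. A central one-parameter
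subgroup of $L_J$ contracts $\Omega$ onto its fixed locus, so the fixed locus
is irreducible too. On the other hand it is a finite union of varieties of the
same kind for $L_J$, so it equals one of them. A bend and break argument shows
that this one can be chosen to have a nonzero EQLR coefficient.

Several ingredients are due to others. Proving equivariant positivity by moving
Schubert varieties with a unipotent group is the method of Anderson and Chen
(\cite{An,AC}). Saturation and log-concavity for multidegrees of irreducible
varieties are known (\cite{BH,CCLMZ,CCMM,Al,CLM}). Thus part (3), and the
absence of holes in the Newton polytope, follow from general theory once
$\Omega$ is known to be irreducible. Our contribution is the recursion for
$\rho$, the reduction to connected subdiagrams, the identification of the
factor $c'$, and the Corollary. Part (2) is analogous to the reduction rules on
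faces of the Horn cone (\cite{Ro}). An, Tung and Zhang (\cite{ATZ}) found that
another family, the dual Schubert polynomials, also have the supports of
products of roots.

Two things are not proved here. The Theorem assumes $c\neq0$, and does not
decide whether $c$ itself vanishes. Nor does it give a counting rule for the
numbers $c_a$, such as those found recently for ordinary cohomology in type $A$
(\cite{La,HY}).

\section{Equivariant quantum cohomology of $G/P$}

We allow $G$ to be any connected reductive complex group, so that everything
applies to Levi subgroups as well. Fix $T\subset B\subset P$. Let $B^-$ be the
opposite Borel subgroup and $U^-$ its unipotent radical. For $w\in W/W_P$ put
\[ X_w^o=BwP/P,\qquad X^{w,o}=B^-wP/P, \]
and let $X_w$ and $X^w$ be the closures of these cells. Through the exponential
map, $U^-$ with the conjugation action of $T$ is a representation. Its weights
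are the negative roots, which are nonzero nonnegative integer combinations of
$x_1,\dots,x_r$.

A degree is an effective class $d\in H_2(X)$, and $d'\le d$ means that $d-d'$
is effective. The space of stable maps $\mb_{0,n}(X,d)$ is an irreducible
projective variety, and the maps with smooth domain form a dense open subset
(\cite{FP,Th,KP}). For $n=3$ we identify this subset with the variety of
morphisms $\pp^1\to X$ of degree $d$, the marked points being $0,1,\infty$. As
in \cite{Mi}, the class $\sigma(u)$ corresponds to $[X_u]_T$, and
\begin{equation}\label{eqlr}
c_{u,v}^{w,d}=\int^T_{\mb_{0,3}(X,d)}
ev_1^\star[X_u]_T\cdot ev_2^\star[X_v]_T\cdot ev_3^\star[X^w]_T .
\end{equation}
We call $\tau=(u,v,w,d)$ a \emph{problem} on $X$, and we write $c(\tau)$ for
(\ref{eqlr}).

For a closed subset $Y\subset X$ set $\Gamma_0(Y)=Y$. For $d\ne0$ set
$\Gamma_d(Y)=ev_2(ev_1^{-1}Y)$, using $\mb_{0,2}(X,d)$. This set is closed, and
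it is stable under every subgroup of $G$ which stabilizes $Y$. Gluing curves
shows that $\Gamma_{d'}(\Gamma_d(Y))\subset\Gamma_{d+d'}(Y)$.

Write $\tau'\preceq\tau$ if (\ref{below}) holds. The first three conditions
there are equivalent to
\[ X_{u'}\subset\Gamma_{d_1}(X_u),\qquad X_{v'}\subset\Gamma_{d_2}(X_v),\qquad
X^{w'}\subset\Gamma_{d_3}(X^w). \]
Hence $\preceq$ is transitive. It is antisymmetric, because $d'=d$ forces
$d_1=d_2=d_3=0$. Only finitely many problems lie below a given one.

\section{Incidence loci}

\subsection{EQLR coefficients as classes of irreducible varieties}
Put $V=U^-\times U^-$. For a problem $\tau=(u,v,w,d)$ let
$Z(\tau)\subset\mb_{0,3}(X,d)\times V$ be the closed subscheme of triples
$(f,g_1,g_2)$ such that
\[ ev_1(f)\in g_1X_u,\qquad ev_2(f)\in g_2X_v,\qquad ev_3(f)\in X^w . \]
The projection $\pi:Z(\tau)\to V$ is proper and $T$-equivariant. Its image
$\Omega(\tau)$ is the \emph{incidence locus} of $\tau$.

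\begin{prop}\label{class}
The scheme $Z(\tau)$ is empty or integral, and its points with smooth domain
are dense in it. If $Z(\tau)$ is nonempty and $\pi:Z(\tau)\to\Omega(\tau)$ is
generically finite of degree $\delta$, then
\[ c(\tau)=\delta\,[\Omega(\tau)]_T\ne0
\quad\text{in } H^\star_T(V)=H^\star_T(pt). \]
In particular $\deg c(\tau)=\codim\Omega(\tau)$. In all other cases
$c(\tau)=0$.
\end{prop}

\begin{proof}
The map $G\to X$ has local sections in the Zariski topology. So any
$G$-equivariant morphism from an integral variety to $X$ is a Zariski locally
trivial fibration, and its fibre is integral. We use this twice.

First apply it to $ev_3$. It shows that $M=ev_3^{-1}(X^w)$ is integral, that
$[M]_T=ev_3^\star[X^w]_T\cap[\mb_{0,3}(X,d)]_T$, and that the maps with smooth
domain are dense in $M$.

Next put $E_u=\{(g,x)\in U^-\times X: x\in gX_u\}$. This is the open subset of
$G\times^BX_u$ lying over the big cell of $G/B$. Hence it is open in a locally
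trivial fibration over $X$ with integral fibre. Since
\[ Z(\tau)=M\times_{X\times X}(E_u\times E_v), \]
the scheme $Z(\tau)$ is open in a locally trivial fibration over $M$ with
integral fibre. This proves the first assertion.

The variety $E_u$ is flat over $U^-$, with fibre $X_u$ over the identity.
Therefore $[E_u]_T=[X_u]_T$ in $H_T^\star(U^-\times X)=H^\star_T(X)$. Since
$E_u\times E_v$ is flat over $X\times X$, its class pulls back to the class of
$Z(\tau)$:
\[ [Z(\tau)]_T=ev_1^\star[X_u]_T\cdot ev_2^\star[X_v]_T\cap[M\times V]_T . \]
Pushing forward to $V$ gives $\pi_\star[Z(\tau)]_T=c(\tau)$. The class of a
nonempty $T$-stable subvariety of $V$ is nonzero (see \S 8), and the remaining
assertions follow.
\end{proof}

\subsection{Cores}
The domain of a three-pointed stable map $f$ has a unique component onto which
the marked points retract to three distinct points. Identify this component
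with $\pp^1$ so that these points are $0,1,\infty$. The restriction
$f_0:\pp^1\to X$ is the \emph{core} of $f$. The rest of the domain consists of
trees attached to the core, each carrying at most one marked point. By
stability each of these trees has nonzero degree.

The \emph{core type} of a point $(f,g_1,g_2)\in Z(\tau)$ is the problem
$\tau'=(u',v',w',d')$ determined by
\[ f_0(0)\in g_1X^o_{u'},\quad f_0(1)\in g_2X^o_{v'},\quad
f_0(\infty)\in X^{w',o},\quad d'=\deg f_0 . \]
Let $d_i$ be the degree of the tree containing the $i$-th marked point, or
$d_i=0$ if that point is on the core. Then
$g_1^{-1}f_0(0)\in\Gamma_{d_1}(X_u)$, and this set is $B$-stable, so it
contains $u'P$. The other two points are treated in the same way. Thus
\begin{equation}\label{core}
\tau'\preceq\tau\qquad\text{and}\qquad (g_1,g_2)\in\Omega(\tau').
\end{equation}

\begin{lemma}\label{monotone}
If $\tau'\preceq\tau$, then $\Omega(\tau')\subset\Omega(\tau)$.
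\end{lemma}

\begin{proof}
Let $(f,g_1,g_2)\in Z(\tau')$, and choose $d_1,d_2,d_3$ as in (\ref{below}).
Then $ev_1(f)\in g_1X_{u'}\subset\Gamma_{d_1}(g_1X_u)$. If $d_1\ne0$, glue at
the first marked point a two-pointed stable map of degree $d_1$ whose other
marked point maps to $g_1X_u$. Do the same at the other two points. If
$d-d'-\sum d_i$ is nonzero, attach a one-pointed stable map of this degree at a
smooth unmarked point. This is possible because $X$ is homogeneous. The result
is a point of $Z(\tau)$ over $(g_1,g_2)$.
\end{proof}

\begin{lemma}[Bend and break]\label{break}
If $\Omega(\tau)$ is nonempty, there is a problem $\tau'\preceq\tau$ with
$\Omega(\tau')=\Omega(\tau)$ and $c(\tau')\neq0$.
\end{lemma}

\begin{proof}
Replace $\tau$ by a minimal problem below it having the same incidence locus.
Suppose that $c(\tau)=0$. By Proposition \ref{class}, every fibre of $\pi$ over
$\Omega(\tau)$ has positive dimension. So the fibre over a given point
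$(g_1,g_2)\in\Omega(\tau)$ contains a complete irreducible curve $C$.

We claim that some point of $C$ has core type different from $\tau$. Otherwise
all the cores have degree $d$, so all the domains are smooth, and $C$ gives a
morphism $C\times\pp^1\to X$. It sends $C\times\{0\}$ into the affine variety
$g_1X_u^o$, hence to a point. By the rigidity lemma the morphism factors
through $\pp^1$. Then all points of $C$ represent the same map, which is
absurd.

By (\ref{core}), it follows that $\Omega(\tau)$ is covered by the finitely many
closed sets $\Omega(\tau')$ with $\tau'\prec\tau$. These are contained in
$\Omega(\tau)$ by Lemma \ref{monotone}. Since $\Omega(\tau)$ is irreducible, it
equals one of them. This contradicts minimality.
\end{proof}

\section{Levi subgroups}

Fix $J\subset\Delta$. Write $L=L_J$, $U_J^-=U^-\cap L$ and
$V_J=U_J^-\times U_J^-$. Thus $V_J$ is the sum of the weight spaces of $V$
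whose weights involve only the $x_i$ with $i\in J$. Let $p_J:V\to V_J$ be the
$T$-equivariant linear projection.

Choose a one-parameter subgroup $\lambda$ of $T$ with
$\langle\lambda,x_i\rangle=0$ for $i\in J$ and $\langle\lambda,x_i\rangle>0$
for $i\notin J$. Its centralizer is $L$, its fixed locus in $V$ is $V_J$, and
\begin{equation}\label{limit}
p_J(y)=\lim_{t\to0}\lambda(t)\cdot y\qquad(y\in V).
\end{equation}
Its fixed locus in $X$ is the disjoint union of the finitely many $L$-orbits of
$T$-fixed points. Each such orbit $X'$ is a flag variety of $L$.

A \emph{$J$-problem} is a problem $\tau'=(u',v',w',d')$ on one of these
varieties $X'$, taken with respect to $B\cap L$ and $B^-\cap L$. It has an EQLR
coefficient $c^J(\tau')$ and an incidence locus $\Omega^J(\tau')\subset V_J$.
We also regard $\tau'$ as a problem on $X$, by pushing $d'$ forward. This gives
a meaning to $\tau'\preceq\tau$. An ample class of $X$ is ample on $X'$, so
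only finitely many $J$-problems lie below $\tau$.

The Schubert varieties of $X'$ are contained in those of $X$ with the same
index, and curves in $X'$ are curves in $X$. Hence
$\Omega^J(\tau')\subset\Omega(\tau')$. For the same reason, a relation
$\tau''\preceq\tau'$ on $X'$ implies the same relation on $X$.

\begin{prop}\label{levi}
Suppose that $\Omega=\Omega(\tau)$ is nonempty. Then $\Omega_J:=p_J(\Omega)$
equals $\Omega\cap V_J$, and it is closed and irreducible. It contains
$\Omega^J(\tau')$ for every $J$-problem $\tau'\preceq\tau$. It is equal to
$\Omega^J(\tau')$ for some $J$-problem $\tau'\preceq\tau$ with
$c^J(\tau')\ne0$.
\end{prop}

\begin{proof}
Since $\Omega$ is closed and $T$-stable, (\ref{limit}) gives
$p_J(\Omega)=\Omega\cap V_J$. The left side is irreducible and the right side
is closed. For a $J$-problem $\tau'\preceq\tau$, Lemma \ref{monotone} gives
\[ \Omega^J(\tau')\subset\Omega(\tau')\cap V_J\subset\Omega_J . \]

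Conversely, let $(g_1,g_2)\in\Omega_J$. The fibre of $\pi$ over this point is
nonempty, projective and $\lambda$-stable. So it contains a $\lambda$-fixed
stable map $f$. For each $t$, an isomorphism between $\lambda(t)f$ and $f$
preserves the core component and its three distinguished points. It is
therefore the identity on that component, and $\lambda(t)f_0=f_0$. Thus $f_0$
maps into one component $X'$ of the fixed locus of $\lambda$.

Since $g_1,g_2\in L$, the points $g_1^{-1}f_0(0)$, $g_2^{-1}f_0(1)$ and
$f_0(\infty)$ lie in $X'$. The cells of $X'$ containing them, together with the
degree of $f_0$ in $X'$, define a $J$-problem $\tau'$ with
$(g_1,g_2)\in\Omega^J(\tau')$. As a problem on $X$, $\tau'$ is the core type of
$(f,g_1,g_2)$. So $\tau'\preceq\tau$ by (\ref{core}).

We have written $\Omega_J$ as the finite union of the closed sets
$\Omega^J(\tau')$ with $\tau'\preceq\tau$. Being irreducible, it equals one of
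them. Lemma \ref{break}, applied on $X'$, lets us replace that $\tau'$ by a
$J$-problem below it with the same locus and a nonzero coefficient.
\end{proof}

\begin{cor}\label{product}
If $J=J_1\sqcup J_2$ and no node of $J_1$ is adjacent to a node of $J_2$, then
$\Omega_J=\Omega_{J_1}\times\Omega_{J_2}$ in $V_J=V_{J_1}\times V_{J_2}$.
\end{cor}

\begin{proof}
Write $\Omega_J=\Omega^J(\tau')$, where $\tau'$ is a problem on $X'$. We have
$X'=X_1\times X_2$, with $X_k$ a flag variety of $L_{J_k}$. The Schubert
varieties of $X'$ are products, and a morphism $\pp^1\to X'$ is a pair of
morphisms $\pp^1\to X_k$. So the part of $Z(\tau')$ with smooth domain is a
product, compatibly with the projection to $V_{J_1}\times V_{J_2}$. This part
is dense by Proposition \ref{class}. Hence $\Omega_J$ is a product of
subvarieties of $V_{J_1}$ and $V_{J_2}$. These subvarieties are its two
projections, namely $\Omega_{J_1}$ and $\Omega_{J_2}$.
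\end{proof}

\section{The strict positivity theorem}

\subsection{Preliminaries}
We need the following facts about multidegrees. A proof is given in the
Appendix.

\begin{prop}\label{multi}
Let $V$ be a representation of $(\cx^\star)^r$ whose weights are nonzero
nonnegative integer combinations of the basic characters $x_1,\dots,x_r$.
Define $p_J:V\to V_J$ as in \S 4. Let $\Omega\subset V$ be an irreducible
closed invariant subvariety of codimension $e$, with equivariant class
$[\Omega]=\sum_ak_ax^a$. Put $\Omega_J=p_J(\Omega)$ and
$\kappa(J)=\codim(\Omega_J,V_J)$.
\begin{enumerate}
\item[(a)] All $k_a$ are nonnegative. For $b\in\z^r_{\ge0}$ with
$b(\Delta)=e+2$, the matrix $(k_{b-\varepsilon_i-\varepsilon_j})$ has at most
one positive eigenvalue.
\item[(b)] The minimum of $a(J)$ over the monomials of $[\Omega]$ is
$\kappa(J)$. The terms attaining it add up to $[\Omega_J]\cdot h$, where
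$h\ne0$ is a polynomial in the $x_i$, $i\notin J$, with nonnegative integer
coefficients.
\item[(c)] $k_a>0$ if and only if $a(\Delta)=e$ and $a(J)\ge\kappa(J)$ for all
$J$. Moreover $\kappa(J\cup K)+\kappa(J\cap K)\ge\kappa(J)+\kappa(K)$.
\end{enumerate}
\end{prop}

This applies to $V=U^-\times U^-$, because $T$ acts on it through the torus
with character basis $x_1,\dots,x_r$.

\subsection{Proof of the Theorem}

\begin{thm}\label{main}
Let $\tau$ be a problem with $c(\tau)\ne0$, and let $\Omega=\Omega(\tau)$. For
every $J\subset\Delta$,
\begin{equation}\label{rho}
\codim(\Omega_J,V_J)=\rho(J):=
\min\{\deg c^J(\tau'):\ \tau'\preceq\tau,\ c^J(\tau')\ne0\}.
\end{equation}
The function $\rho$ is supermodular, and $\rho(J)$ is the sum of its values on
the connected components of $J$. Assertions (1), (2) and (3) of the Theorem in
\S 1 hold.
\end{thm}

\begin{proof}
Let $\tau'\preceq\tau$ be a $J$-problem with $c^J(\tau')\ne0$. By Proposition
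\ref{class} applied to $L_J$, and by Proposition \ref{levi},
\[ \deg c^J(\tau')=\codim(\Omega^J(\tau'),V_J)\ge\codim(\Omega_J,V_J). \]
Since $\Omega_J$ is irreducible, equality holds exactly when
$\Omega^J(\tau')=\Omega_J$. Proposition \ref{levi} provides such a $\tau'$.
This proves (\ref{rho}). It also shows that every $J$-coefficient attaining the
minimum is a positive integer multiple of $[\Omega_J]_T$.

By Proposition \ref{class}, $c(\tau)$ is a positive multiple of $[\Omega]_T$.
So Proposition \ref{multi} applies to it, with $\kappa=\rho$. Part (b) of that
proposition gives (2). Part (a) gives the first assertion of (3). For the
second, take $i\neq j$ and $b=a+\varepsilon_i+\varepsilon_j$. The principal
submatrix on $\{i,j\}$ has nonnegative entries and at most one positive
eigenvalue. Its determinant is therefore at most zero, which is the stated
inequality.

Part (c) gives supermodularity, and it gives (1) with $J$ running over all
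subsets of $\Delta$. By Corollary \ref{product}, $\rho$ is additive over
connected components. So the inequality for a disconnected $J$ is the sum of
the inequalities for its components. The inequality for $J=\Delta$ follows from
$a(\Delta)=e=\rho(\Delta)$. This proves (1).
\end{proof}

\noindent{\it Example.} Let $X=\pp^2$, with $T$-fixed points $y_1,y_2,y_3$. Take
$X_u=X_v=\{y_1\}$, $X^w=\{y_3\}$ and $d=1$, so that $e=1$. For $J=\{1\}$ the
varieties $X'$ are the point $y_3$ and the line through $y_1,y_2$. The problem
on the point $y_3$ does not lie below $\tau$, since it would need $d_1=d_2=1$.
A problem on the line needs $d_3=1$, hence $d'=0$ and $u'=v'=y_1$. The only
nonzero coefficient of this kind is $x_1$. So $\rho(\{1\})=1$, and the Theorem
says that $c(\tau)$, if nonzero, is a multiple of $x_1$. Indeed $\Omega(\tau)$
is the hyperplane on which $g_1y_1$, $g_2y_1$ and $y_3$ are collinear, and
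$c(\tau)=x_1$.

\section{Products of roots}

Suppose that the Dynkin diagram is a path, with the nodes numbered in order.
Then $x_i+\dots+x_j$ is a negative root for all $i\le j$. Write $\rho[i,j]$ for
the value of $\rho$ on $\{i,\dots,j\}$, with $\rho[i,j]=0$ if $i>j$. For
$i\le j$ put
\[ m_{ij}=\rho[i,j]-\rho[i+1,j]-\rho[i,j-1]+\rho[i+1,j-1]. \]

\begin{cor}\label{roots}
If $c(\tau)\neq0$, then all $m_{ij}$ are nonnegative, and $c(\tau)$ has the
same monomials as $\prod_{i\le j}(x_i+\dots+x_j)^{m_{ij}}$. No other product of
this form has these monomials.
\end{cor}

\begin{proof}
We have $m_{ii}=\rho[i,i]\ge0$. For $i<j$ the inequality $m_{ij}\ge0$ is
supermodularity. The sum of $m_{kl}$ over $[k,l]\subset[i,j]$ telescopes to
$\rho[i,j]$. By additivity over connected components,
\begin{equation}\label{sum}
\rho(J)=\sum_{[k,l]\subset J}m_{kl}\qquad\text{for all }J\subset\Delta .
\end{equation}
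In particular the product has $e$ linear factors.

A monomial $x^a$ of degree $e$ occurs in the product exactly when one can
choose a variable from each factor so that $x_i$ is chosen $a_i$ times. By
Hall's theorem this is possible if and only if, for every $J$, the number of
factors supported in $J$ is at most $a(J)$. By (\ref{sum}) these are the
inequalities of Theorem \ref{main}.

For uniqueness, note that in any product of this form the number of factors
supported in $J$ is the minimum of $a(J)$ over its monomials. So (\ref{sum}) is
forced, and it determines the exponents.
\end{proof}

Let $X$ be a variety of partial flags in $\cx^n$, with the action of
$(\cx^\star)^n$ and the generators $T_1,\dots,T_n$ used in \cite{Mi}, \S 7.
Then $x_i=T_i-T_{i+1}$. The Corollary says that a nonzero EQLR coefficient,
expanded in these differences, has the same monomials as a product of
differences $T_i-T_j$ with $i<j$. Its Newton polytope is thus a Minkowski sum
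of simplices indexed by intervals, that is, a deformation of the associahedron.

\medskip
\noindent{\it Example.} Let $X=Gr(2,5)$ and $d=0$. Let $X_v$ be the $B$-fixed
point and let $w=v$. Let $X_u$ be the Schubert variety which near this point
consists of the $2\times3$ matrices of rank at most one. The Porteous formula
gives
\[ c(\tau)=x_1^2+3x_1x_2+2x_1x_3+3x_2^2+4x_2x_3+x_3^2+x_4(x_1+2x_2+x_3). \]
These are the monomials of $(x_1+x_2+x_3)(x_1+x_2+x_3+x_4)$. For $J=\{1,2,3\}$
the last term is the factorization in part (2) of the Theorem. The factor
$x_1+2x_2+x_3$ is a structure constant of $Gr(2,4)$.

\section{More marked points}

Saturation and log-concavity extend to the invariants which define the big
equivariant quantum cohomology. For $m\ge2$ put
\[ I=\int^T_{\mb_{0,m+1}(X,d)}ev_1^\star[X_{u_1}]_T\cdots
ev_m^\star[X_{u_m}]_T\cdot ev_{m+1}^\star[X^w]_T . \]
Anderson and Chen (\cite{AC}) proved that $I$ has nonnegative coefficients.

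\begin{thm}
If $I\neq0$, there is a supermodular function $\kappa$ such that $x^a$ occurs
in $I$ if and only if $a(\Delta)=\kappa(\Delta)$ and $a(J)\ge\kappa(J)$ for all
$J$. The coefficients of $I$ satisfy assertion (3) of the Theorem in \S 1.
\end{thm}

\begin{proof}
Put $M=ev_{m+1}^{-1}(X^w)$, $V=(U^-)^m$ and
$Z=M\times_{X^m}(E_{u_1}\times\dots\times E_{u_m})$. The proof of Proposition
\ref{class} does not use the number of marked points. It shows that $Z$ is
integral and that $I$ is a positive multiple of the class of its image in $V$.
Now apply Proposition \ref{multi}.
\end{proof}

The reduction to connected subdiagrams does not extend, because the factors of
$X'$ now share the moduli of the marked points. For instance, take
$X=\pp^1\times\pp^1$, $d=(1,1)$, $m=3$, and let all four conditions be points.
The image of $Z$ is the hypersurface on which two cross ratios agree, and
$I=x_1+x_2$. The inequalities for the two connected subdiagrams are trivial,
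while $\kappa(\Delta)=1$, so $\kappa$ is not additive.

\section{Appendix - Multidegrees}

We prove Proposition \ref{multi}, working with equivariant Chow groups
(\cite{EG}). Closely related statements are in \cite{CCLMZ,CCMM,CLM}. We use
three known results.

{\it 1. Positivity of multidegrees} (\cite{MS}, Ch.~8). A Gr\"obner
degeneration writes the class of a nonempty invariant subvariety of $V$ as a
nonempty sum of products of weights. Under our hypothesis on the weights, the
class is nonzero and has nonnegative coefficients.

{\it 2. Volume polynomials} (\cite{BH}, Theorems 2.25 and 4.6). If
$H_0,\dots,H_r$ are nef divisors on an irreducible projective variety $Y$, then
$\int_Y(\sum t_iH_i)^{\dim Y}$ is a Lorentzian polynomial. Partial derivatives
of a Lorentzian polynomial are Lorentzian. The support of a Lorentzian
polynomial is M-convex, and the Hessian of a quadratic one has at most one
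positive eigenvalue.

{\it 3. M-convex sets} (\cite{Mu}, Ch.~4). M-convexity is preserved by
translations and by $a\mapsto-a$. If $S\subset\z^r$ is a finite nonempty
M-convex set, the function $\mu(J)=\min_{a\in S}a(J)$ is supermodular. Moreover
$S$ is the set of all $a\in\z^r$ with $a(\Delta)=\mu(\Delta)$ and
$a(J)\ge\mu(J)$ for all $J$.

\begin{proof}[Proof of Proposition \ref{multi}]
(a) Choose $N\ge e+2$ and let $\pp=(\pp^N)^r$, with hyperplane classes
$H_1,\dots,H_r$. Take the principal $(\cx^\star)^r$-bundle on $\pp$ for which
the character $x_i$ has Chern class $H_i$. The vector bundle $\mathcal V$
associated to $V$ is a sum of globally generated line bundles. The subvariety
$\widetilde\Omega\subset\mathcal V$ associated to $\Omega$ is irreducible, and
its class is $\sum k_aH^a$.

Let $S=H^0(\pp,\mathcal V)$ and $s=\dim S$. The evaluation map
$\pp\times S\to\mathcal V$ is a surjection of vector bundles. So the inverse
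image of $\widetilde\Omega$ is irreducible of codimension $e$, again with class
$\sum k_aH^a$. Let $Y$ be its closure in $\pp\times\pp^s$, and let $H_0$ be the
hyperplane class of $\pp^s$. Then $[Y]\equiv\sum k_aH^a$ modulo $H_0$. Writing
$\mathbf N=(N,\dots,N)$, we obtain
\[ k_a=\int_Y H_0^{\,s}\,H^{\mathbf N-a}. \]
Differentiate the volume polynomial of $Y$ $s$ times with respect to $t_0$.
Since $H_0^{s+1}=0$, the result is a positive multiple of
\[ F(t)=\sum_ak_a\frac{t^{\mathbf N-a}}{(\mathbf N-a)!}. \]
So $F$ is Lorentzian. The Hessian of the quadratic form
$\partial^{\mathbf N-b}F$ is $(k_{b-\varepsilon_i-\varepsilon_j})$. This proves
(a). It also shows that the support of $[\Omega]$ is M-convex.

(b) By (\ref{limit}), $\Omega_J=\Omega\cap V_J$ is closed. Write
$V=V_J\oplus V^J$ and $(\cx^\star)^r=T_J\times T^J$. Here $T_J$ has character
basis $x_i$, $i\in J$, and $T^J$ has character basis $x_i$, $i\notin J$. The
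variety $\Omega$ has codimension $n=e-\kappa(J)$ in the vector bundle
$\Omega_J\times V^J$ over $\Omega_J$. The torus $T^J$ acts trivially on
$\Omega_J$. Hence the equivariant Chow group of this bundle is
\[ A^{T_J}_\star(\Omega_J)\otimes\z[x_i:i\notin J]. \]
In this group write $[\Omega]=\sum_b\gamma_b\,x^b$, where $b$ is supported
outside $J$ and $\gamma_b$ has codimension $n-b(\Delta)$ in $\Omega_J$. If
$b(\Delta)>n$, then $\gamma_b=0$. If $b(\Delta)=n$, then
$\gamma_b=h_b[\Omega_J]$ for an integer $h_b$, since $\Omega_J$ is irreducible.
Put $h=\sum h_bx^b$.

Push this identity forward to $V$. Each $\gamma_b$ becomes a polynomial of
degree $e-b(\Delta)$ in the $x_i$ with $i\in J$. Therefore
\[ [\Omega]=[\Omega_J]\cdot h+(\text{terms with }a(J)>\kappa(J)). \]
To identify $h$, choose a smooth point $y\in\Omega_J$ near which $\Omega$ is
flat over $\Omega_J$. Restrict the action to $T^J$, and restrict the class
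$\sum\gamma_bx^b$ to the fibre over $y$. The classes $\gamma_b$ of positive
codimension restrict to zero. So $h$ is the $T^J$-equivariant class of the
nonempty fibre of $\Omega$ over $y$, inside $V^J$. The weights of $T^J$ on
$V^J$ are nonzero and nonnegative. By the first result above, $h$ is nonzero
and has nonnegative coefficients. The same result gives $[\Omega_J]\neq0$. This
proves (b).

(c) The support of $[\Omega]$ is M-convex by the proof of (a), and its function
$\mu$ equals $\kappa$ by (b). The third result above now gives (c).
\end{proof}

\end{document}
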